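\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Poisson statistics of rectangular graphene billiards at the van Hove singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study level spacings and their ratios at the van Hove singularities of rectangular graphene billiards with sides of order $L$, in the nearest-neighbor tight-binding model. Microwave experiments indicated Poisson statistics there, once about twenty levels had been discarded. We prove that for almost all sizes the levels next to the singularity, up to $L^{2/3-\epsilon}$ of them, have asymptotically independent, exponentially distributed spacings. This determines the ratio distribution and all overlapping ratio distributions. With a generic uniaxial strain the same holds for every size and for windows with up to $o(L^2)$ levels. The shape alone, however, does not fix the statistics. For every aspect ratio there are exceptional sizes for which the ratio distribution concentrates at $r=1$.
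\end{abstract}

\maketitle

{\it Introduction.}--- The subject of this Letter is the spectrum of a finite graphene sheet near the van Hove singularities (vHSs), where saddle points of the bands make the density of states (DOS) diverge logarithmically~\cite{VanHove,Hobson}. Dietz {\it et al.}~\cite{Dietz} measured such spectra with superconducting microwave Dirac billiards and analyzed them with ratios of level spacings~\cite{Oganesyan,Atas,Atas2}, which need no unfolding. For sequences of 100 levels near a vHS they found the statistics of the Gaussian orthogonal ensemble (GOE) in an Africa-shaped billiard. In a rectangle they found Poisson statistics, after omitting about 20 levels. They concluded that the shape alone determines the spectral properties. Yu {\it et al.}~\cite{Yu} later found numerically that circular sectors show GOE statistics near the vHSs, although their shape is integrable. To our knowledge, no limit law has been derived for any of these billiards.

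Poisson statistics for the rectangle is an instance of the Berry-Tabor conjecture~\cite{BerryTabor}. Sinai and Major proved a Poisson law for model spectra that depend on a random function~\cite{Sinai,Major}. For flat tori and boxes there are theorems on the pair correlation~\cite{Sarnak,EMM,KMW} and on the averaged triple correlation~\cite{ABR}. These do not determine the ratio distribution, which involves correlations of all orders.

Here we obtain the joint law of any number of consecutive spacings at the vHS of the rectangle. In the main theorem the only parameters are the two integer side lengths. We start from the known solution of the tight-binding model (TBM)~\cite{Malysheva,Talkachov}, which splits the spectrum into regular ladders. Poisson statistics has long been attributed to the superposition of components that are assumed to be independent~\cite{BerryRobnik,Makino}. At a saddle point the independence can be proved, because the level velocities of the ladders spread over many scales. This use of scale separation follows work on lacunary sequences~\cite{RZ,Peres}. As in the Chen-Stein method~\cite{AGG}, two moments suffice, and we obtain them by a parameter average in the spirit of Ref.~\cite{Sarnak}.

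{\it Model and spectral properties.}--- The billiard consists of $N$ zigzag chains with sites $(m,l)$, $1\le m\le M-1$, $1\le l\le N$. The hopping along a chain is $1$. A bond with hopping $t\in(0,2)$ joins $(m,l)$ to $(m,l+1)$ when $m+l$ is even. This is a rectangle with two zigzag and two armchair edges. Unstrained graphene has $t=1$, and $t\ne1$ models uniaxial strain. We let $L\to\infty$ with $L/C_0\le M,N\le C_0L$ for a fixed $C_0>1$. The spectrum is symmetric, so we take $E>0$. We write $a\asymp b$ if $a/b$ stays between positive constants, and $C$ denotes a large constant.

The transverse modes $\sin m\theta$, with $\theta=\pi j/M$ and $1\le j<M/2$, reduce the TBM to channels. Channel $j$ is a chain of $2N$ sites with hoppings $g,t,g,\dots,g$, where $g=2\cos\theta$. For even $M$ there are $N$ further states, with energies in $\{0,\pm t\}$. Inside the band of a channel we write $E^2=t^2+g^2-2tg\cos q$ with $0<q<\pi$. The eigenvalue condition is then $t\sin Nq=g\sin(N+1)q$, as in Refs.~\cite{Malysheva,Talkachov} for $t=1$. Consider the triangle with sides $E,g,t$ and opposite angles $q,\varphi,\chi$. Since $t-ge^{iq}=Ee^{-i\varphi}$, the condition reads
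\begin{equation}
\Phi:=(Nq-\varphi)/\pi\in\Z .
\label{quant}
\end{equation}

The values of $E^2$ in a channel are the eigenvalues of a rank-one perturbation of a tridiagonal Toeplitz matrix, whose own eigenvalues correspond to $q=\pi n/(N+1)$. Suppose that, on some energy interval, $(t^2+g^2-E^2)/2tg$ covers an interval of length $\eta$ containing a point at distance $D$ from $\{\pm1\}$. The number of levels of the channel in this energy interval, edge states included, is then
\begin{equation}
O\bigl(1+N\min\{1,\sqrt\eta,\eta/\sqrt D\}\bigr).
\label{count}
\end{equation}

There are two saddle points. Saddle A lies at $\theta=\pi/2$, $E=t$, and saddle B at $\theta=0$, $E=2-t$. For each we define a channel label $k$, a detuning $e$ and an index $\nu$,
\begin{equation}
\begin{aligned}
{\rm A}:&\quad k=M-2j, & e&=(E^2-t^2)/2t, & \nu&=1,\\
{\rm B}:&\quad k=2j, & e&=\sqrt{(2-t)/t}\,(E-2+t), & \nu&=2.
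\end{aligned}
\end{equation}
The distance of $\theta$ from the saddle is $x=\pi k/2M$. In unstrained graphene the two vHSs coincide. There we use $e=E-1$, and assign the channels with $\theta\le\pi/4$ to B and the others to A. Finally we set
\begin{equation}
\lambda=2MNe/\pi^2 .
\end{equation}
A \emph{window} is one of the intervals $0<\lambda\le T$ and $-T\le\lambda<0$, with $T=T(L)$.

{\it Ratio distributions.}--- Let $\lambda_1\le\dots\le\lambda_{\cal N}$ be all levels in the window. Put $s_i={\cal N}(\lambda_{i+1}-\lambda_i)/T$ and $r_i=s_{i+1}/s_i$. We call the window \emph{Poissonian} if, for every $m$, the empirical distribution of $(s_i,\dots,s_{i+m-1})$ converges weakly to the density $e^{-s_1-\dots-s_m}$ as $L\to\infty$. This is a property of individual spectra, with no ensemble average. It implies the limits~\cite{Oganesyan,Atas,Atas2}
\begin{equation}
P(r)=\frac1{(1+r)^2},\qquad \av{\min(r,1/r)}=2\ln2-1,\qquad I_p(r)=\frac{r^{p+1}}{1+r}\quad(r\le1),
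\label{ratio}
\end{equation}
where $I_p$ is the cumulative distribution of the $p$th overlapping ratio.

\medskip\noindent{\bf Theorem 1.} {\it Let $t=1$, $\epsilon>0$ and $(\ln L)^3\le T\le L^{2/3-\epsilon}$. For all sizes $(M,N)$ except a fraction that tends to zero, the window is Poissonian and ${\cal N}\sim T\left(\frac12\ln L-\frac18\ln T\right)$.}

\medskip\noindent{\bf Theorem 2.} {\it Take any sequence of sizes, either saddle, and $L\le T=o(L^2)$. For all $t\in(0,2)$ outside a set whose measure tends to zero, the window is Poissonian and ${\cal N}\sim(T/4\nu)\ln(L^2/T)$.}

\medskip\noindent{\bf Theorem 3.} {\it Let $t=1$, $\epsilon>0$ and $1\le T\le L^{1-\epsilon}$. For either side of the vHS and every positive limit of $N/M$, there is a sequence of sizes with $M\sim L$ for which the ratio distribution in the window tends to $\delta(r-1)$.}
\medskip

Theorem 1 establishes the law observed in Ref.~\cite{Dietz} and extends it to all orders, without removing any level from the window. Theorem 2 reaches energy windows that shrink arbitrarily slowly. Theorem 3 shows that the exceptions in Theorem 1 do occur, so rectangles with the same limiting shape and edge types can have different statistics. Note also that the bulk DOS~\cite{Hobson} would give ${\cal N}\sim\frac38T\ln(L^2/T)$. For $T=L^{o(1)}$ the typical count in Theorem 1 is only two thirds of this, so unfolding with the bulk DOS fails there.

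{\it A criterion for Poisson statistics.}--- Let $\ell\to\infty$ and $T\ge\ell^2$. Let $W\subset[-T,T]$ be an interval with $|W|\asymp T$, and let $S$ be a fixed compact interval. A \emph{ladder} $c$ is the set of solutions $\lambda$ of $\Phi_c(\lambda,\beta)\in\Z$, where $\Phi_c$ is smooth for $|\lambda|\le2T$ and $\beta$ in a fixed neighborhood of $S$. Its levels have velocity $v_c=-\partial_\beta\Phi_c/\partial_\lambda\Phi_c$. Within a family, a ladder is specified by a sign $\sigma$ and an integer label $k\ge\ell^2$. Block $b$ consists of the ladders with $2^b\le k<2^{b+1}$. All labels are assumed to lie in $O(\ell)$ consecutive blocks.

We call a family \emph{regular} if $v_c=\sigma V(k,\lambda,\beta)$, where, uniformly,
\begin{equation}
\partial_\lambda\Phi_c\sim\frac1{2k},\qquad V\sim k^2,\qquad \partial_kV\sim2k,\qquad \partial_\lambda V=o(k/\ell),
\label{reg}
\end{equation}
and if one of the following holds:
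\begin{itemize}
\item[(i)] all ladders have the same sign, and $k\ln T=o(T)$;
\item[(ii)] $\Phi_c=F_c(\lambda)-\sigma k\beta/2$ with $k$ even, $S=[0,1]$, and $\ln^2k=o(T)$.
\end{itemize}
The conditions on $V$ refer to all real $k$ in the range of the labels. We take $(\lambda,\beta)$ uniform in $W\times S$ and let $n_c(I)$ be the number of levels of $c$ in $\lambda+I$.

\medskip\noindent{\bf Lemma 1.} {\it In a regular family, for intervals $I,I'\subset[-5\ell,5\ell]$ and $c\ne c'$,
\begin{equation}
\av{n_c(I)}\sim\frac{|I|}{2k},\qquad
\av{n_c(I)n_{c'}(I')}\le|I||I'|\left[\frac{1+o(1)}{4kk'}+\varepsilon_{cc'}\right].
\label{mom}
\end{equation}
The sum of $\varepsilon_{cc'}$ over $c$ in one block and all $c'\ne c$ is uniformly $o(1)$.}
\medskip

\noindent{\it Proof.} As $\beta$ runs through $S$, a given energy is passed by $(1+o(1))k|S|/2$ levels of $c$, each with speed $\sim k^2$. This gives the first relation, even for fixed $\lambda$.

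For the second, we change variables from $(\lambda,\beta)$ to the offsets $z\in I$, $z'\in I'$ of the two levels from $\lambda$. By Eq.~(\ref{reg}) the Jacobian is $|v_c-v_{c'}|\sim D:=|\sigma k^2-\sigma'k'^2|$. We claim that the number of points $(\lambda,\beta)$ at which $\Phi_c(\lambda+z,\beta)$ and $\Phi_{c'}(\lambda+z',\beta)$ are both integers is at most
\begin{equation*}
(1+o(1))\,|S||W|D/4kk'+O(B),
\end{equation*}
with $B$ as given below. This yields $\varepsilon_{cc'}=O(B/TD)$.

In case (i) put $B=k+T/k$. The first condition defines $O(B)$ monotone curves, whose projections to $S$ have total length $\sim|S||W|/2k$. Along each curve $\Phi_{c'}$ changes at the rate $\sim D/2k'$, and the claim follows. Since $\sum_{k'}1/D=O(k^{-1}\ln k)$, the block sum of $\varepsilon_{cc'}$ is $O[(1/k+k/T)\ln k]=o(1)$.

In case (ii) put $B=\gcd(k/2,k'/2)$. The combination $(\sigma'k'\Phi_c-\sigma k\Phi_{c'})/2$ must be a multiple of $B$. It depends on $\lambda$ only, with slope of modulus $\sim D/4kk'$. Each admissible $\lambda$ allows at most $B$ values of $\beta$ modulo 1, and the claim follows. Now $\sum_{c'}B/D$ is $O(k^{-1}\ln k_{\max})$ times the number of divisors of $k$. Hence the block sum is $O(T^{-1}\ln^2k_{\max})=o(1)$. \hfill$\square$
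\medskip

Consider one block of one family, and put $\mu=\sum_c1/2k\le1$. Let $I_c\subset[-5\ell,5\ell]$ be intervals with $|I_c|\ge\ell/2$. Since $n_c(I_c)\le1$, Lemma 1 gives
\begin{equation}
\Bigl\langle\Bigl(\sum_c n_c(I_c)/|I_c|-\mu\Bigr)^2\Bigr\rangle=o(1).
\label{lln}
\end{equation}
We average over $\lambda$ and sum over the blocks. It follows that, in probability, the number of levels in $W$ is $(\rho+o(\ell))|W|$, where $\rho=\sum_c1/2k$ now runs over all ladders.

Let $0\le h\le1$ be a $C^1$ function supported in $[-R+1,R-1]$, and let $H=\int h$. We define
\begin{equation}
\Pi(\lambda)=\prod_{{\rm levels}\ \lambda'}\bigl[1-h(\ell(\lambda'-\lambda))\bigr],\qquad X_c=n_c([-R/\ell,R/\ell]).
\end{equation}
The symbol $\av{\cdot}_\lambda$ denotes the average over $\lambda\in W$ alone.

\medskip\noindent{\bf Lemma 2.} {\it Take a fixed number of regular families. Let their parameters be fixed smooth functions, with nonzero derivatives, of a variable $\alpha$ that is uniform on a compact interval. Suppose that ladders from different families satisfy
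\begin{equation}
\av{X_cX_{c'}}=O(\ell^{-3/2}/kk').
\label{cross}
\end{equation}
Then, for the union of the families, $\av{\Pi}_\lambda-e^{-H\rho/\ell}\to0$ in probability.}
\medskip

\noindent{\it Proof.} It suffices to show that the product of $\Pi$ at $J$ independent points of $W$ has mean $e^{-JH\rho/\ell}+o(1)$, for $J=1,2$. We attach a copy of every family to each point. For block $b$, including all copies, let $X_b$ be the sum of the $X_c$, $Y_b$ the sum of the values of $h$, and $\mu_b$ the sum of $1/2k$. Let $G_b$ be the product of the factors $1-h$ over all blocks up to $b$. Then
\begin{equation}
\av{X_b(X_b-1)}=O(\ell^{-3/2}),\qquad \av{X_bX_{b'}}=O(\ell^{-3/2})\quad(b\ne b').
\label{rare}
\end{equation}
For pairs attached to the same point this follows from Eqs.~(\ref{mom}) and (\ref{cross}). For different points we use $\av{X_c}_\lambda=O(1/\ell)\av{n_c([-1,1])}_\lambda$ and the Cauchy-Schwarz inequality. Indeed, within a family the block sum of $n_c([-1,1])$ has a bounded second moment.

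Let $p=\lceil\log_4\ell^3\rceil$. We have $G_b=G_{b-1}(1-Y_b)+O(X_b(X_b-1))$ and $|G_{b-1}-G_{b-p}|\le\sum_{b-p<b'<b}X_{b'}$. Thus
\begin{equation}
\av{G_b}=\av{G_{b-1}}-\av{G_{b-p}Y_b}+o(1/\ell).
\label{step}
\end{equation}

Let $Y$ and $\mu$ be the parts of $Y_b$ and $\mu_b$ that come from one copy of one family. We use the parameter $\beta$ of this family as integration variable and absorb the smooth Jacobian into $G_{b-p}$. Put $\tau=\ell4^{-b}$ and $\bar Y(\beta)=\tau^{-1}\int_0^\tau Y(\beta+u)\,du$. Then
\begin{equation}
\av{G_{b-p}Y}=\av{G_{b-p}\bar Y}+o(1/\ell).
\label{shift}
\end{equation}
To see this, substitute $\beta\to\beta-u$ on the right-hand side. The levels in $G_{b-p}$ move by $O(\ell4^{-p})$, so $G_{b-p}$ changes by $O(\tau+\ell^24^{-p}\sum_{b'<b}X_{b'})$. By Eqs.~(\ref{mom}) and (\ref{rare}) this costs $O(\ell^{-3/2})$. Within $\tau$ of the ends of the integration range, $O(1)$ levels per ladder contribute to $Y$, each on a $\beta$ interval of length $O(1/\ell k^2)$. This costs $O(2^{-b}/\ell)$. The same argument gives $\av{\bar Y}=H\mu/\ell+o(1/\ell)$.

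A level of $c$ contributes to $\bar Y$ only if at $u=0$ it lies in $\lambda+I_c$, for a fixed interval $I_c\subset[-5\ell,5\ell]$ of length $\sim\tau k^2$. Its contribution is at most $(1+o(1))H/(\ell\tau k^2)$. Hence
\begin{equation*}
\bar Y\le(1+o(1))\frac H\ell\sum_c\frac{n_c(I_c)}{|I_c|}.
\end{equation*}
The means of the two sides differ by $o(1/\ell)$. Equation~(\ref{lln}) therefore gives $\av{|\bar Y-H\mu/\ell|}=o(1/\ell)$. We insert this in Eqs.~(\ref{step}) and (\ref{shift}) and use $\av{G_{b-p}-G_{b-1}}=O(p/\ell)$. The result is
\begin{equation*}
\av{G_b}=(1-H\mu_b/\ell)\av{G_{b-1}}+o(1/\ell),
\end{equation*}
uniformly in $b$. Iteration over the $O(\ell)$ blocks, with $\sum_b\mu_b=J\rho$, completes the proof. \hfill$\square$
\medskip

We pass from $\Pi$ to the spacings as follows. Suppose that $\rho/\ell$ has a positive limit, that $W$ contains $\sim\rho|W|$ levels, and that $\av\Pi_\lambda-e^{-H\rho/\ell}\to0$ for a countable dense set of $h$. Convergence of these generating functionals implies that the spectrum, seen from a random $\lambda$ and magnified by $\rho$, converges to the Poisson process of unit density~\cite{Kallenberg}. Let $f$ be continuous with compact support in $(0,\infty)^m$. Evaluate $f$ on $m$ consecutive gaps, starting with the one that contains $\lambda$, and divide by the length of that gap. The $\lambda$ average of this bounded functional is the empirical mean of $f$, up to $o(1)$. Its Poisson expectation is $\int fe^{-s_1-\dots-s_m}$. Thus $W$ is Poissonian. If the hypotheses hold in probability, a diagonal argument gives the conclusion outside sets of vanishing probability.

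Both hypotheses are unaffected by moving all levels by $o(1/\ell)$, or by adding $o(T\ell)$ levels. We call such changes \emph{negligible}. From now on $\omega=\ell^3$.

{\it Unstrained billiards.}--- We prove Theorem 1 in four steps, with $\ell=\ln L$. Put $\bm w=(M,N+2)$, $\alpha=(N+2)/M$ and $d=\gcd(M,N+2)$. Probabilities refer to a uniformly chosen lattice point $\bm w$, with $\bm w/L$ in any fixed compact rectangle of the open positive quadrant. The probability of $d>d_0$ is $O(1/d_0)$, so we may fix $d$ whenever we prove convergence in probability. We may likewise fix the parities of $M$ and $N$.

\emph{Step 1: Mean number of levels.} At $E=1$ we have $q=\theta$ and $\varphi=\pi-2\theta$, so $\Phi=\alpha j-1$ exactly. If $\Delta$ is the area of the triangle, then $\partial_Eq=E/2\Delta$ and $\partial_E\varphi=-g\cos\chi/2\Delta$. With Heron's formula this gives, for $T=o(L)$ and inside the band,
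\begin{equation}
\Phi|_{\lambda=0}=\alpha j-1,\qquad
\partial_\lambda\Phi=\frac{\pi\,[1+O(1/L)]}{M\sqrt{(g^2-e^2)(2+g+e)(2-g+e)}}.
\label{der}
\end{equation}
For $k\ge C\sqrt T$, each level in the window thus requires its own integer $n$ with
\begin{equation}
0<|n-\alpha j|=O(T/k).
\label{dio}
\end{equation}
As $N$ runs through the residues modulo $M$, the number $\alpha j$ is uniformly distributed on a finite subgroup of $\mathbb R/\Z$. The mean number of such $n$ is therefore $O(T/k)$. For smaller $k$ we use Eq.~(\ref{count}), which bounds the number of levels by $O(1+T/k)$ at A and by $O(1+T/(k+\sqrt T))$ at B. Altogether, the mean number of levels of a channel in the window is
\begin{equation}
O(T/k)\ \text{ at A},\qquad O\bigl(T/(k+\sqrt T)\bigr)\ \text{ at B}.
\label{mean}
\end{equation}
In particular, $0<|\lambda|\le\eta T$ contains $O(\eta T\ell)$ levels on average. It suffices to treat $W=\pm[\eta T,T]$ for each fixed $\eta>0$.

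\emph{Step 2: Inner and outer levels.} If two phase functions agree at $\lambda=0$ and their derivatives differ by a factor $1+O(\zeta)$ with $\zeta$ small, their levels differ by $O(T\zeta)$. We apply this to Eq.~(\ref{der}) in two regions.

The \emph{inner} families are
\begin{equation}
\begin{aligned}
{\rm A}:&\quad\Phi=\lambda/2k-\alpha k/2+N/2, & v&=k^2, & \omega&\le k\le T/\omega,\\
{\rm B}:&\quad\Phi=\tfrac12\sqrt{\alpha^2k^2+2\alpha\lambda}-1, & v&=-k^2-\lambda/\alpha, & \omega\sqrt T&\le k\le T/\omega,
\end{aligned}
\label{inner}
\end{equation}
with $k\equiv M$ (mod 2) at A and $k$ even at B. Here $\zeta=T^2/L^2+1/L$, and $T\zeta=o(1/\ell)$ because $T\le L^{2/3-\epsilon}$. Both families are regular of type (i) with parameter $\alpha$. Together they have $\rho=\frac38\ln T+O(\ln\omega)$.

For $k\ge T\omega/C$ we may instead use $\Phi=\alpha j-1+\pi\lambda/(2M\sin2\theta)$. Here $\zeta=T/k^2+1/L$, and again $T\zeta=o(1/\ell)$. The levels are then
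\begin{equation}
\lambda=\frac2\pi\,[nM-(N+2)j]\,\sin\frac{2\pi j}M,\qquad n\in\Z.
\label{sine}
\end{equation}
We regroup them into new ladders. Write $\bm w=d(M_0,N_0)$, choose integers with $n_0M_0-N_0j_0=1$, and put $\xi=j_0/M_0$ modulo 1. Every integer pair has a unique form $(j,n)=m(j_0,n_0)+i(M_0,N_0)$. Then $nM-(N+2)j=dm$ and $j/M=(mj_0/M_0+i)/d$. We put $\kappa=2|m|$ and solve Eq.~(\ref{sine}) on the two branches of the sine with $0<j/M<1/2$. The levels become the solutions of
\begin{equation}
F_\kappa(\lambda)-\frac{\kappa\xi}2\in\Z\quad\text{or}\quad
F_\kappa(\lambda)+\frac{\kappa\xi}2+\frac d2\in\Z,\qquad
F_\kappa(\lambda)=\frac d{2\pi}\arcsin\frac{\pi\lambda}{d\kappa}.
\label{outer}
\end{equation}
The \emph{outer} family consists of these ladders with even labels $T\omega\le\kappa\le L/\omega$ and parameter $\xi$. It has $V=\kappa(\kappa^2-\pi^2\lambda^2/d^2)^{1/2}$, so it is regular of type (ii). Its density is $\rho=\frac12\ln(L/T)+O(\ln\omega)$.

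On $W$ we have $k\kappa\asymp TL$. The outer levels therefore lie in channels with $k\ge T\omega/C$, and they exhaust the channels with $CT\omega\le k\le L/C\omega$. By Eq.~(\ref{mean}), the mean number of levels that are neither inner nor outer is $O(T\ln\omega)=o(T\ell)$.

Both $\alpha$ and $\xi$ are fractions with denominators $O(L)$, so distinct values are at least $1/CL^2$ apart. For fixed $d$, each value comes from $O(1)$ sizes. If we add to $\alpha$ or $\xi$ an independent uniform variable in $[0,L^{-2}]$, the result thus has a bounded density. The addition is negligible, since it moves the levels in Eqs.~(\ref{inner}) and (\ref{outer}) by $O(\omega^{-2})$. Convergence in probability for continuous $\alpha$, or for continuous $\xi$, therefore carries over to the integer sizes.

Let $F(\bm w)$ and $G(\bm w)$ be the functions $\Pi$ of the inner and the outer levels. So far we have the asserted number of levels, and Lemma 2 applies to $G$. It remains to treat $F$ and to show that $\av{FG}_\lambda$ factorizes.

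\emph{Step 3: Inner levels of related billiards.} Fix $\gamma\in{\rm SL}(2,\Z)$ with $\gamma_{12}\ne0$, and let $\bm w/L$ and $\gamma\bm w/L$ both stay in compact parts of the quadrant. The inner families of the two billiards have the parameters $\alpha$ and
\begin{equation*}
\beta=\frac{\gamma_{21}+\gamma_{22}\alpha}{\gamma_{11}+\gamma_{12}\alpha},\qquad \beta'=\frac{d\beta}{d\alpha}=(\gamma_{11}+\gamma_{12}\alpha)^{-2}.
\end{equation*}
The rational function $\alpha\beta'/\beta$ is not constant, since otherwise $\beta=-1/\alpha<0$. We may thus restrict $\alpha$ to a compact interval free of its critical points. We now verify Eq.~(\ref{cross}) for the four families. By symmetry we may assume that $c$ belongs to $\bm w$.

Follow a level $\lambda_n(\alpha)$ of $c$ over the interval $J_n$ on which $|\lambda_n|\le2T$. By Eq.~(\ref{inner}), the levels can be indexed by integers $n$ such that $\alpha k=n+O(T/k)$ on $J_n$. There are $O(T)$ of them, and $\sum_n|J_n|=O(T/k)$. Let $m_n$ be the measure of the $\alpha\in J_n$ for which a level of $c'$ lies within $2R/\ell$ of $\lambda_n$. Since $\av{X_cX_{c'}}=O(\sum_nm_n/\ell T)$, we need
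\begin{equation}
\sum_nm_n=O(T\ell^{-1/2}/kk').
\label{need}
\end{equation}

Let $u$ be the difference of the velocities of $c$ and $c'$ with respect to $\alpha$, evaluated at $\lambda_n(\alpha)$. The phase $\Phi_{c'}$ along $\lambda_n$ changes at a rate of modulus $\asymp|u|/k'$, and it must come within $O(1/\ell k')$ of an integer. A subinterval $J$ on which $|u|\asymp U$ therefore contributes
\begin{equation}
O\bigl(|J|/\ell k'+1/\ell U\bigr)
\label{piece}
\end{equation}
to $m_n$. The first terms add up to $O(T/\ell kk')$. If the ladders belong to different saddles, or if $k'/k\notin[1/C,C]$, then $|u|\asymp k^2+k'^2$, and Eq.~(\ref{need}) follows.

Otherwise $k'\asymp k$ and $u=\pm(k^2-k'^2\beta')+O(T)$. The integers $a_n=\gamma_{11}k+\gamma_{12}n-k'$ are distinct. If $|a_n|\ge CT/k$, then $|u|\asymp k|a_n|$ on $J_n$. For these $n$ the second terms in Eq.~(\ref{piece}) add up to $O(\ln T/\ell k)=O(T/\ell k^2)$.

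For the remaining $O(T/k)$ values of $n$ we differentiate $u$ along the level. At A, $du/d\alpha=-k'^2\beta''$. At B we have $u=O(T)$ and $d\lambda_n/d\alpha=-k^2+O(T)$, which gives
\begin{equation*}
\frac{du}{d\alpha}=k^2\,\frac{d}{d\alpha}\ln\frac{\alpha\beta'}\beta+O(T),\qquad T\le k^2/\omega^2.
\end{equation*}
In both cases $u$ is monotone with $|du/d\alpha|\asymp k^2$. The part of $J_n$ with $|u|\le k\ell^{-1/2}$ has measure $O(\ell^{-1/2}/k)$. We split the rest into dyadic ranges of $|u|$, whose second terms in Eq.~(\ref{piece}) also add up to $O(\ell^{-1/2}/k)$. This proves Eq.~(\ref{need}).

The estimate for different saddles also applies to a single billiard. Put $f(\bm w)=F(\bm w)-\exp(-3H\ln T/8\ell)$. Lemma 2, applied to two and to four families, gives in probability
\begin{equation}
\av{f(\bm w)}_\lambda\to0,\qquad \av{f(\bm w)f(\gamma\bm w)}_\lambda\to0.
\label{orth}
\end{equation}

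\emph{Step 4: Independence of inner and outer levels.} The map $\gamma$ preserves $d$, and we may take $\gamma(j_0,n_0)$ as the new pair $(j_0,n_0)$. Then $\xi$ changes by $\gamma_{12}/[M_0(\gamma_{11}M_0+\gamma_{12}N_0)]=O(L^{-2})$ modulo 1. The outer levels are thus the same up to a negligible change, and in probability
\begin{equation}
\av{|G(\gamma\bm w)-G(\bm w)|}_\lambda\to0.
\label{inv}
\end{equation}

We combine Eqs.~(\ref{orth}) and (\ref{inv}) in an argument of van der Corput type. Let $K(\bm w)=\av{f(\bm w)G(\bm w)}_\lambda$. Any vague limit point of the measures $L^{-2}\sum_{\bm w}K(\bm w)^2\delta_{\bm w/L}$ has a density $\psi$ on the quadrant, with $0\le\psi\le1$. Take $\gamma_1,\dots,\gamma_n$ such that $(\gamma_i\gamma_j^{-1})_{12}\ne0$ for $i\ne j$. The functions $f(\gamma_i\bm w)$ have norm at most 1 and are asymptotically orthogonal. The functions $G(\gamma_i\bm w)$ have norm at most 1 and are asymptotically equal. Bessel's inequality gives $\sum_iK(\gamma_i\bm w)^2\le1+o(1)$ in probability. Hence
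\begin{equation}
\sum_{i=1}^n\psi(\gamma_i\bm z)\le1
\label{bessel}
\end{equation}
for almost every $\bm z$ whose images $\gamma_i\bm z$ all lie in the quadrant. There are only countably many tuples, so one null set serves for all.

Suppose that $\psi>1/n$ on a set of positive measure. Choose $n$ subsets of it that have positive measure and lie in disjoint vertical strips. The linear action of ${\rm SL}(2,\Z)$ on $\mathbb R^2$ is ergodic for Lebesgue measure~\cite{Zimmer}. Almost every $\bm z$ therefore has an image $\gamma_i\bm z$ in the $i$th subset, for each $i$. These images have distinct positive first coordinates, which forces $(\gamma_i\gamma_j^{-1})_{12}\ne0$. This contradicts Eq.~(\ref{bessel}).

Thus $\psi=0$, and $K\to0$ in probability. It follows that $\av{FG}_\lambda-e^{-H\rho/\ell}\to0$ in probability, with $\rho=\frac12\ln L-\frac18\ln T$. We may pass to subsequences on which $\rho/\ell$ converges, and Theorem 1 follows. \hfill$\square$

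{\it Strained billiards.}--- We now prove Theorem 2. Put $\delta=T/L^2$ and $\ell=\ln(1/\delta)$, so that $e=O(\delta)$ in the window. It suffices to take $t$ in a compact subinterval of $(0,2)$. We retain the channels with
\begin{equation}
\omega\delta^{1/\nu}\le x\le1/\omega .
\label{keep}
\end{equation}
For these channels both $x$ and $y=e/x^\nu$ tend to zero.

At A we put $s=1/t$. Then
\begin{equation*}
\cos q=s\sin x-\frac{e}{2\sin x},\qquad \varphi=\arcsin\frac{g\sin q}E=xf_0(x,y,s).
\end{equation*}
At B we put $s=\sqrt{(2-t)/t}$. From $\sin^2(q/2)=(E-g+t)(E+g-t)/4tg$ and $\pi-\varphi=\arcsin(g\sin q/E)$ we obtain
\begin{equation}
q=xf_1(x,y,s),\qquad \pi-\varphi=xf_2(x,y,s),\qquad f_1(0,y,s)=\sqrt{s^2+sy}.
\label{normal}
\end{equation}
The functions $f_0,f_1,f_2$ are smooth near $x=y=0$. We take $\beta=sN/M$ as parameter, in a fixed compact interval $S\subset(0,\infty)$ that contains its range. Differentiating Eq.~(\ref{quant}) gives
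\begin{equation}
\partial_\lambda\Phi=U_1/2k,\qquad v=\pm k^2U_2,
\end{equation}
with the upper sign at A. Here $U_1$ and $U_2$ are smooth functions of $(x,y,s,1/N)$ that equal 1 at $x=y=1/N=0$.

Since $k\partial_k=x\partial_x-\nu y\partial_y$, we have $\partial_kV\sim2k$. Also $\partial_\lambda V=O(x^{2-\nu})=O(1)$. From $T\ge L$ we get $\omega/C\le k\le CL/\omega$. This implies $k\ln T=o(T)$: for $T\le L^{3/2}$ because $\omega\ge(\frac12\ln L)^3$, and for larger $T$ because $k=O(L)$. The retained channels therefore form one regular family of type (i), with $\rho\sim\ell/4\nu$. Lemma 2 applies to it.

We bound the other channels with Eq.~(\ref{count}), where $\eta=O(\delta/g)$. The terms $O(1)$ add up to $O(L)=O(T)$. The channels with $x<\omega\delta^{1/\nu}$ contribute a further $O(L\min\{1,\delta/x\})$ levels each at A, and $O(L\min\{\sqrt\delta,\delta/x\})$ at B. These add up to $O(T\ln\omega)$.

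For $x>1/\omega$ we average over $t$. At the vHS, $(t^2+g^2-E^2)/2tg$ equals $g/2t$ at A and $(g^2+4t-4)/2tg$ at B. At A the mean of $D^{-1/2}$ is therefore $O(1)$. At B the $t$ derivative is $(4-g^2)/2t^2g\asymp x^2/g$, so the mean of $D^{-1/2}$ is $O(\sqrt g/x)$. A channel thus contributes on average a further $O(L\delta/x)$ levels at A and $O(L\delta/(x\sqrt g))$ at B. Both sums are $O(T\ln\omega)=o(T\ell)$.

By Markov's inequality the omitted levels are negligible in probability. The additional states at $E=t$ never lie in a window at A, and they lie in a window at B only if $|t-1|=O(\delta)$. This proves Theorem 2. \hfill$\square$

{\it Nearly commensurate billiards.}--- To prove Theorem 3, let $\sigma$ be the sign of $\lambda$ in the window. Choose coprime positive integers $P,Q$ with $Q\le\ln L$ such that $P/Q$ tends to the prescribed limit. Choose $M\in[L,L+Q]$ and $N$ with $PM-Q(N+2)=\sigma$. Then
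\begin{equation*}
n-\alpha j=(nQ-Pj+\sigma j/M)/Q,\qquad 0<j/M<1/2.
\end{equation*}
For $k>CQT$, Eq.~(\ref{dio}) gives $|n-\alpha j|<1/4Q$. This forces $nQ=Pj$ and $j<M/4$. The level therefore belongs to saddle B, with $j=Qi$ and $n=Pi$ for an integer $i$. Equation~(\ref{dio}) also gives $x=O(\sqrt{QT/L})=o(1)$.

For $x=\pi Qi/M$ small and $n=Pi$, Eq.~(\ref{normal}) turns the quantization condition into
\begin{equation*}
\tilde f(x,y)-\tilde f(x,0)=\sigma/QN,\qquad \tilde f=f_1+f_2/N,\qquad \partial_y\tilde f=\tfrac12+o(1).
\end{equation*}
By the implicit function theorem, $y(x)\sim2\sigma/QN$ and $y'(x)=O(|y|)$. Hence $e=x^2y$ has the derivative $(1+o(1))4\sigma x/QN$. The levels of this ladder satisfy, uniformly,
\begin{equation}
|\lambda_i|\sim4Qi^2/M,\qquad |\lambda_{i+1}-\lambda_i|\sim4Q(2i+1)/M .
\end{equation}
The window contains $\sim\sqrt{TM/4Q}$ of them, and their spacing ratios tend to 1 as $i,L\to\infty$. All other levels have $k\le CQT$. By Eq.~(\ref{count}) their number is $O(\sum_{k\le CQT}(1+T/k))=O(T\ln L)$. This is $o(\sqrt{TM/Q})$ for $T\le L^{1-\epsilon}$, so they affect a vanishing fraction of the ratios. \hfill$\square$

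{\it Conclusions.}--- We proved that the levels of a rectangular graphene billiard next to the vHS have asymptotically independent exponential spacings, and hence the ratio distributions of Eq.~(\ref{ratio}). This holds for almost all sizes without strain, and for all sizes with a generic strain. Nearly commensurate rectangles of the same shape instead have $r\to1$. For rectangles, the conclusion of Ref.~\cite{Dietz} is thus correct for typical sizes but not for all. The theorems are asymptotic and concern nearest-neighbor hopping, so they do not give the finite-size corrections in the resonators. We have not treated typical unstrained billiards with $T\ge L^{2/3}$, or the GOE statistics observed for chaotic shapes.

\end{document}
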